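\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\mathop{\mathrm{poly}}}
\newcommand{\F}{\mathbb{F}}

\title{A Direct Proof of Depth-Reduction for\\ Homogeneous Algebraic Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier, Limaye, Malod, Srinivasan and Tavenas (CCC 2023) proved that homogeneous formulas of size~$s$ and degree~$d$ can be brought to depth $O(\log d)$ within size $\poly(s)$, also in the monotone and non-commutative settings. Their argument first balances the formula by Brent's theorem, and then runs a second depth-reduction based on skew formulas.

We give a shorter, self-contained proof that needs neither stage. It repeats one operation: cut out a lowest gate whose degree and size are \emph{both} large. The resulting formula has depth at most $6\lceil\log d\rceil+1$ and size at most $4d^2s^3$.

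With other parameters, the same construction gives depth $O(\varepsilon^{-1}\log d)$ and size $s^{1+\varepsilon}$ when $d=s^{o(1)}$. The earlier depth bound for this size was $2^{O(1/\varepsilon)}\log d$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about how shallow an \emph{algebraic formula} can be made at a polynomial cost in size. Such a formula is a tree of sum and product gates, here of unbounded fan-in. Its \emph{size} counts its leaves, and its \emph{depth} is its height. Three lines of earlier work are relevant.

\begin{itemize}
\item Brent, Kuck and Maruyama~\cite{BKM} and Brent~\cite{Brent} bring a formula of size $s$ to depth $O(\log s)$ and size $\poly(s)$, by cutting it at a gate chosen by \emph{size}. Bshouty, Cleve and Eberly~\cite{BCE} and Bonet and Buss~\cite{BB} tune the cut to make the size nearly linear.

\item Hyafil~\cite{Hyafil} cuts at gates chosen by \emph{degree}. In degree $d$ this gives depth $O(\log d)$, but size $s^{O(\log d)}$. Hrube\v{s} and Yehudayoff~\cite{HY} use such cuts to write a homogeneous formula as a sum of at most $s$ products, a decomposition that is iterated in~\cite{CKSV}. Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR} reach depth $O(\log d)$ in polynomial size, but their output is a circuit.

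\item Fournier, Limaye, Malod, Srinivasan and Tavenas~\cite{FLMST} showed that, starting from a homogeneous formula, one can have depth $O(\log d)$ and polynomial size while remaining a formula. They also showed that this depth is optimal for monotone formulas.
\end{itemize}

\paragraph{The question.} Can the last of these depth-reductions be obtained directly from the classical cuts? The authors of~\cite[Section~3]{FLMST} explain why each of the two recursions fails by itself. They suggest interleaving them, and report that their attempts did not succeed.

\paragraph{Motivation.} Combined with Raz's homogenization~\cite{Raz}, the theorem of~\cite{FLMST} reduces formula lower bounds for polynomials of logarithmic degree to the case of depth $O(\log d)$. This ties general formulas to the small-depth lower bounds of~\cite{LST}, so a short proof is worth having.

The only earlier proof we know is the original one. It begins by balancing the formula with Brent's theorem. A potential built from degree and sum-depth then singles out a skew formula at the top, which is expanded by a separate structural lemma. Finally, the size is bounded by distinguishing the leaves that this expansion may duplicate from those it may not.

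\paragraph{Results.} We answer the question affirmatively, and obtain the main theorem of~\cite{FLMST} with explicit bounds.

\begin{theorem}[Main Result]
\label{thm:main}
Suppose that a polynomial $P$ of degree $d\geq 2$ has a homogeneous formula $F$ of size $s$. Then it has a homogeneous formula $F'$ of depth at most $6\lceil\log d\rceil+1$ and size at most $4d^2s^3\leq 4s^5$. This holds for commuting and for non-commuting variables, and $F'$ is monotone whenever $F$ is.
\end{theorem}

The proof, in Section~\ref{sec:proof}, relies on no outside theorem. There is no preliminary balancing and no lemma on skew formulas, and the size analysis treats all pieces alike. The whole argument is comparable in length to a proof of Brent's theorem, which is the first step of the original proof.

Two complements come from the same construction. Section~\ref{sec:size} makes the size nearly linear when the degree is small, and Section~\ref{sec:fanin} makes all products binary. The lower bound of~\cite{FLMST} is a separate result, which we do not revisit.

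\section{Preliminaries}
\label{sec:prelims}

\paragraph{Basic notation.} Polynomials have coefficients in a field $\F$. The variables $x_1,\ldots,x_n$ may commute or not; no step below changes the order of factors. Logarithms are in base $2$.

\subsection{Algebraic formulas}

\paragraph{The model.} A formula is a rooted ordered tree whose internal gates are labelled $+$ or $\times$, and whose leaves are labelled $cx_i$ or $c$ with $c\in\F$.\footnote{In~\cite{FLMST} the scalars sit on edges. They can be pushed to the leaves, through every child of a sum and one child of a product, without changing the tree. That paper also excludes gates that compute $0$ or only manipulate constants. To meet these conventions at the end, delete the former and absorb the latter into scalars. This does not increase size, depth or fan-in, and it can only shrink the set $M(F)$ defined below, so homogeneity and monotonicity are kept.} We write $|F|$ for the number of leaves of $F$, and $F_\alpha$ for the subformula at a node $\alpha$. A formula is \emph{binary} if each internal gate has exactly two children.

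Let $M(F)$ be the set of monomials of the parse trees of $F$, that is, those that appear when $F$ is multiplied out and nothing is cancelled:
\[
M(c)=\{1\},\quad M(cx_i)=\{x_i\},\quad M(G+H)=M(G)\cup M(H),\quad M(G\times H)=M(G)\cdot M(H),
\]
and likewise for larger fan-in. Following~\cite{FLMST}, we call $F$ \emph{monotone} if every member of $M(F)$ survives, with a non-zero coefficient, in the polynomial that $F$ computes.

\paragraph{Homogeneity.} The \emph{syntactic degree} $\deg F$ is the largest degree of a member of $M(F)$. It adds at products and takes the maximum at sums, so $\deg F_\alpha\leq\deg F\leq |F|$. A formula is \emph{homogeneous} if the children of each sum gate agree in syntactic degree. By induction on the formula, this holds exactly when all members of $M(F)$ have the same degree. When no gate computes $0$, it is the same as asking that every gate compute a homogeneous polynomial.

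\paragraph{Equivalence.} Write $F\equiv G$ if $F$ and $G$ compute the same polynomial and $M(F)=M(G)$. Equivalent formulas have the same syntactic degree, and if one is homogeneous or monotone then so is the other. Associativity, distributivity and the commutativity of addition are valid for $\equiv$, and so is replacing a subformula by an equivalent one. In particular, every formula is equivalent to a binary formula of the same size.

\section{Main result}
\label{sec:main}

\paragraph{Proof Overview.} Cutting a formula of size $s$ and degree $d$ at a gate $\alpha$ gives
\[
F\equiv A\times F_\alpha\times B+C.
\]
We take for $\alpha$ a lowest gate that has degree more than $d/2$ \emph{and} size more than $s/k$, where $k$ is a parameter. Since $\alpha$ is lowest, each of its children has small degree or small size. Since its degree is large, $A$ and $B$ have small degree. Since its size is large, we can repeat the operation on $C$ and be done after fewer than $k$ cuts.

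One such round multiplies the total size by at most $k$. In every piece, it halves the degree bound or divides the size bound by $k$. For $k\approx s^{1/\log d}$, about $2\log d$ rounds suffice, and together they cost a factor $k^{2\log d}\approx s^2$.

The ingredients have earlier sources. The cut goes back to~\cite{BKM,Brent}, and repeating it on the remainder is the method of~\cite{Hyafil,HY}. Splitting a formula into about $k$ parts of size $s/k$ is standard (see e.g.~\cite[Section~3]{GKW}). From~\cite{FLMST} we take the idea of measuring progress in two ways and balancing the two measures; our $k$ plays the role of their $2^\delta$. The new point is to impose both thresholds on the same cut.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first prove the classical identity for one cut. Its non-commutative form also appears in~\cite{Chatterjee} and in the appendix of~\cite{FLMST}. A factor or summand is \emph{absent} if it is left out of the expression, in which case its size and degree count as $0$.

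\begin{lemma}
\label{lem:cut}
For every node $\alpha$ of a binary formula $F$, there are binary formulas $A,B,C$, each possibly absent, such that
\[
F\equiv A\times F_\alpha\times B+C,\qquad |A|+|B|\leq |F|-|F_\alpha|,\qquad |C|\leq |F|-|F_\alpha|.
\]
\end{lemma}

\begin{proof}
Start at $\alpha$ with $A,B,C$ absent and walk to the root, keeping the current subformula in the stated form. At each step, let $H$ be the sibling subformula. If $H$ is added, add it to $C$. If $H$ multiplies on the left, replace $A$ by $H\times A$ and, if $C$ is present, replace $C$ by $H\times C$. If $H$ multiplies on the right, act symmetrically on $B$ and $C$. Each step increases both $|A|+|B|$ and $|C|$ by at most $|H|$, and the siblings have total size $|F|-|F_\alpha|$.
\end{proof}

As in~\cite{FLMST}, only the syntactic degree matters. We prove the following statement, which contains Theorem~\ref{thm:main}: a homogeneous formula for a polynomial of degree $d$ has syntactic degree $d\leq s$, and equivalence preserves homogeneity and monotonicity.

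\begin{theorem}[Refinement of Theorem~\ref{thm:main}]
\label{thm:syntactic}
Every formula $F$ of size $s$ and syntactic degree $d\geq2$ is equivalent to a formula of depth at most $6\lceil\log d\rceil+1$ and size at most $4d^2s^3$.
\end{theorem}

\begin{proof}
Fix an integer $k\geq2$. For integers $a,b\geq0$, say that a formula has \emph{type} $(a,b)$ if it is binary, its size is at most $k^a$, and its syntactic degree is at most $2^b$. The next lemma describes one round.

\begin{lemma}
\label{lem:round}
Let $F$ have type $(a,b)$ with $a,b\geq1$. Then
\begin{equation}
\label{eq:round}
F\equiv\sum_{i=1}^{m}A_i\times(G_i*_iH_i)\times B_i\;+\;C,
\end{equation}
where $0\leq m<k$, each $*_i$ is $+$ or $\times$, and each summand (including $C$) has size at most $|F|$. Each of the \emph{pieces} $A_i,G_i,H_i,B_i,C$ that is present has type $(a-1,b)$ or type $(a,b-1)$.
\end{lemma}

Granting the lemma, we show by induction on $a+b$ that every $F$ of type $(a,b)$ is equivalent to a formula $F'$ with
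\begin{equation}
\label{eq:induction}
\operatorname{depth}(F')\leq 3(a+b)+1\qquad\text{and}\qquad |F'|\leq k^{a+b}\,|F|.
\end{equation}
If $a=0$ or $b=0$, then $\deg F\leq1$, so every member of $M(F)$ is the monomial of some leaf. Collecting terms gives a single sum of at most $|F|$ leaves, one for each member of $M(F)$.

Otherwise, apply the induction hypothesis to each piece in~\eqref{eq:round}. There are at most three gates above a piece: the outer sum, a product and $*_i$. There are at most $k$ summands, so the pieces have total size at most $k|F|$. This proves~\eqref{eq:induction}.

Now make the given formula binary, and put $b=\lceil\log d\rceil$ and $k=\lceil s^{1/b}\rceil\geq2$. The formula has type $(b,b)$. By~\eqref{eq:induction}, we obtain depth at most $6b+1$ and size at most
\[
k^{2b}s\leq\bigl(2s^{1/b}\bigr)^{2b}s=4^bs^3\leq4d^2s^3.\qedhere
\]
\end{proof}

It remains to carry out one round.

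\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call a formula \emph{small} if it has type $(a-1,b)$ or $(a,b-1)$. We maintain a remainder $C$ of type $(a,b)$, initially $F$, and stop as soon as it is small or absent.

Until then, choose a lowest node $\alpha$ of $C$ such that $C_\alpha$ is not small. Leaves are small, so $C_\alpha=G*H$ with $G$ and $H$ small. As $C_\alpha$ has type $(a,b)$ and is not small,
\[
|C_\alpha|>k^{a-1}\qquad\text{and}\qquad\deg C_\alpha>2^{b-1}.
\]
Lemma~\ref{lem:cut} gives $C\equiv A\times(G*H)\times B+C'$, where the first summand has size at most $|C|\leq|F|$ and $|C'|\leq|C|-|C_\alpha|$. Both summands have syntactic degree at most $\deg C\leq2^b$. Hence $C'$ has type $(a,b)$, and
\[
\deg A+\deg B\leq2^b-\deg C_\alpha<2^{b-1},
\]
so $A$ and $B$, if present, have type $(a,b-1)$. Output the first summand and replace $C$ by $C'$.

Each step shrinks the remainder by more than $k^{a-1}$ leaves. It starts with at most $k^a$ leaves, so there are fewer than $k$ steps.
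\end{proof}

\begin{remark}
The scalars of $F'$ are sums of products of scalars of $F$. Monotonicity is therefore also preserved in its other usual sense, that all scalars are non-negative reals. Since $M(F')=M(F)$, so is the property that all parse trees compute multilinear, or set-multilinear, monomials.
\end{remark}

\subsection{Reducing the size blow-up}
\label{sec:size}

The bound~\eqref{eq:induction} charges a factor $k$ to every round. Most of that cost comes from the pieces $A_i$ and $B_i$, whose degree bound has been halved. Counting these separately, as~\cite{FLMST} do with their duplicable leaves, gives a sharper bound.

\begin{theorem}
\label{thm:size}
Let $0<\varepsilon\leq1$. Every formula of size $s$ and syntactic degree $d\geq2$ is equivalent to a formula of depth $O(\varepsilon^{-1}\log d)$ and size at most $s^{1+\varepsilon}d^{O(\log(2/\varepsilon))}$. The implied constants are absolute.
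\end{theorem}

\begin{proof}
We claim that the factor $k^{a+b}$ in~\eqref{eq:induction} can be replaced by $N(a,b)=\binom{a+b}{b}k^b$. The base case holds because $N(a,b)\geq1$.

In the proof of Lemma~\ref{lem:round}, step $i$ shrinks the remainder by at least $|G_i|+|H_i|$ leaves. So the pieces $G_i,H_i$ and the final $C$ have total size at most $|F|$. The pieces $A_i,B_i$ have type $(a,b-1)$ and total size at most $(k-1)|F|$. By induction and Pascal's rule,
\[
\frac{|F'|}{|F|}\leq\bigl(N(a-1,b)+N(a,b-1)\bigr)+(k-1)N(a,b-1)=N(a,b),
\]
which proves the claim.

Take $t=\lceil1/\varepsilon\rceil$, $b=\lceil\log d\rceil$, $a=tb$ and $k=\lceil s^{1/a}\rceil$. Once made binary, the given formula has type $(a,b)$. We obtain depth at most $3(t+1)b+1$ and size at most
\[
\binom{(t+1)b}{b}k^bs\leq\bigl(e(t+1)\bigr)^b\,2^bs^{1/t}\,s\leq s^{1+\varepsilon}d^{O(\log(2/\varepsilon))}.\qedhere
\]
\end{proof}

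Suppose that $d=s^{o(1)}$ and $\varepsilon$ is fixed. Applying the theorem with $\varepsilon/2$ gives, for large $s$, size at most $s^{1+\varepsilon}$ in depth $O(\varepsilon^{-1}\log d)$. For this size,~\cite[Section~3.2]{FLMST} obtains depth $2^{O(1/\varepsilon)}\log d$ using~\cite{BCE,BB}. That bound has the advantage of holding for every $d$.

\subsection{Reducing the product fan-ins to 2}
\label{sec:fanin}

In~\cite[Section~3.3]{FLMST}, a further induction is needed to make the products binary. In our construction every product gate comes from~\eqref{eq:round}, so it already has fan-in at most $3$. Bracketing each summand as $\bigl(A_i\times(G_i*_iH_i)\bigr)\times B_i$ adds one level per round and no leaves. Theorems~\ref{thm:main} and~\ref{thm:syntactic} therefore hold with binary products and depth at most $8\lceil\log d\rceil+1$. Theorem~\ref{thm:size} holds with binary products as stated.

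\section{Conclusion and Open questions}
\label{sec:final}

The recursions on size and on degree can be run together. The size threshold limits the number of summands, and the degree threshold guarantees progress on the factors that are copied. We end with two questions that this argument leaves unanswered.

\paragraph{Near-linear size in high degree.} Can the factor $d^{O(\log(2/\varepsilon))}$ be removed from Theorem~\ref{thm:size} while the depth stays $O(\varepsilon^{-1}\log d)$?

\paragraph{Large syntactic degree.} The bound on $\deg A+\deg B$ uses the syntactic degree of the formula, which cancellations can make far larger than the degree of its output. The proof therefore does not settle the question, raised in~\cite{FLMST}, of whether every polynomial of degree $d$ with a polynomial-size formula has one of depth $O(\log d)$.

\end{document}
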